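\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\aaa}{{\mathcal A}}
\newcommand{\bb}{{\mathcal B}}
\newcommand{\G}{\mathcal G}
\newcommand{\ff}{\mathcal F}
\newcommand{\cc}{\mathcal C_3(n,k)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\title{Intersecting families with covering number $3$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n$ large in terms of $k$, Frankl found the largest intersecting family of $k$-subsets of $[n]$ with covering number at least $3$. Kupavskii and, independently, Frankl and Wang extended his result to $n>2k$. We give a short proof for all $k\ge 100$ and $n>2k$, including the uniqueness of the extremal family. The exact bound comes from a single partition of the family, determined by one element and two members. We quote only the Kruskal--Katona theorem and Frankl's 1987 theorem on the maximum degree.
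\end{abstract}

\maketitle

\section{Introduction}

We write $[a,b]$ for the set of integers $i$ with $a\le i\le b$, abbreviate $[1,n]$ to $[n]$, and let $\binom Xk$ be the family of $k$-element subsets of $X$. A family $\ff$ is {\it intersecting} if no two of its members are disjoint. A {\it cover} of $\ff$ is a set that meets every member, and the {\it covering number} $\tau(\ff)$ is the least size of a cover.

Let $n>2k$. By the Erd\H os--Ko--Rado theorem \cite{EKR}, an intersecting family $\ff\subset\binom{[n]}k$ has at most $\binom{n-1}{k-1}$ members, as many as there are $k$-sets through one element. Hilton and Milner \cite{HM} found the maximum under the condition $\tau(\ff)\ge 2$. Frankl refined their result in terms of the {\it maximum degree} $\Delta(\ff)$, the largest number of members that share an element.

\begin{thm}[\cite{F87}]\label{thmdeg}
Let $n>2k$ and $3\le u\le k$ be integers, and let $\ff\subset\binom{[n]}k$ be intersecting. If $\Delta(\ff)\le\binom{n-1}{k-1}-\binom{n-u-1}{k-1}$, then
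$$|\ff|\le\binom{n-1}{k-1}-\binom{n-u-1}{k-1}+\binom{n-u-1}{k-u}.$$
\end{thm}

Kupavskii and Zakharov \cite{KZ} strengthened this theorem using the {\it diversity} $\gamma(\ff):=|\ff|-\Delta(\ff)$. The original form, with $u=4$, is enough for us.

We are concerned with the condition $\tau(\ff)\ge3$. Let $\cc$ consist of the three sets
\begin{equation}\label{eqthree}
[2,k+1],\qquad \{2\}\cup[k+2,2k],\qquad \{3\}\cup[k+2,2k]
\end{equation}
and all $k$-subsets of $[n]$ that contain $1$ and meet each of them. This family is intersecting and is covered by $[3]$. For $k\ge4$ no pair covers it. Indeed, a pair containing $1$ misses one of the sets \eqref{eqthree}. A pair not containing $1$ misses some $k$-set that contains $1$ and meets both $[2,k+1]$ and $[k+2,2k]$.

Frankl \cite{F80} showed that $\cc$ is the unique largest intersecting family with covering number at least $3$ when $k\ge 4$ and $n\ge n_0(k)$. The purpose of this paper is to give a simple proof of the following theorem of Kupavskii.

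\begin{thm}[\cite{Kup}]\label{thmmain}
Let $k\ge100$ and $n>2k$. If $\ff\subset\binom{[n]}k$ is intersecting and $\tau(\ff)\ge3$, then $|\ff|\le|\cc|$, with equality only if $\ff$ is isomorphic to $\cc$.
\end{thm}

Frankl and Wang independently proved the bound for $k\ge7$ \cite{FW}, and later for $k=4,5,6$ \cite{FW2}. Zhang \cite{Zh} went on to determine the second largest size of a maximal family of this kind. These papers use shifting and a case analysis of covers of size $3$. They reach small values of $k$, which our proof does not. The shorter argument of \cite{Kup} is the closest to ours. It combines the diversity version of Theorem~\ref{thmdeg} with a peeling procedure from the spread approximation method, several rounds of bipartite switching, shifting, and an optimization over minimal families with covering number $2$.

\medskip
{\bf Remark. } Several ingredients below are borrowed. From \cite{Kup} we take the division into two cases at $\gamma(\ff)=\binom{n-5}{k-3}$, the use of Theorem~\ref{thmdeg} in the case of large diversity, and the counting of sets by their first element. The pairing of the classes $\aaa_j$ and $\bb_j$ in Section~\ref{secsmall} is the one behind the bipartite switching of \cite{KZ,Kup}. Our two lemmas are also known, and we prove both. What is new is that two arbitrary members of $\ff$ already give the exact bound, and that Theorem~\ref{thmdeg} remains effective for $n$ so large that a crude count can take over. This removes the need for peeling, switching, shifting and minimal subfamilies.

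\section{Proof of Theorem~\ref{thmmain}}

\subsection{Outline of the approach}

Suppose first that $\gamma(\ff)>\binom{n-5}{k-3}$. For $n$ up to about $k^3/5$, Theorem~\ref{thmdeg} shows that $\ff$ is smaller than $\cc$. For larger $n$, we find at most $49$ pairs such that every member of $\ff$ contains one of them, and this again makes $\ff$ too small.

Suppose now that $\gamma(\ff)\le\binom{n-5}{k-3}$. We fix two members $B,C$ that avoid an element of maximum degree, and list the elements of $B$ with those of $B\cap C$ first. We classify the other members by the first element of $B$ that they contain or omit, and bound the classes in pairs. The sum of the bounds depends only on $|B\cap C|$, and its largest value is exactly $|\cc|$.

\subsection{Preliminaries}

For an element $x$, put
$$\ff(x):=\{F\setminus\{x\}: x\in F\in\ff\},\qquad \ff(\bar x):=\{F\in\ff: x\notin F\}.$$
Thus $\gamma(\ff)=\min_x|\ff(\bar x)|$. Two families are {\it cross-intersecting} if each member of one meets each member of the other.

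We use the Kruskal--Katona theorem \cite{Kr,Ka} in the form due to Lov\'asz \cite[Problem 13.31]{Lo}. It says that if $1\le r\le \ell$ are integers, $x\ge\ell$ is real, and a family has at least $\binom x\ell$ members, all of size $\ell$, then these members have at least $\binom xr$ distinct $r$-subsets. Applied to the complements of the members of $\bb$, it reads as follows.

\begin{thm}[\cite{Kr,Ka,Lo}]\label{thmkk}
Let $1\le r\le\ell\le |X|$, and let $\aaa\subset\binom Xr$ and $\bb\subset\binom X{|X|-\ell}$ be cross-intersecting. If $|\bb|\ge\binom x\ell$ for a real $x\ge\ell$, then $|\aaa|\le\binom{|X|}r-\binom xr$.
\end{thm}

The next lemma is a known inequality of Frankl--Tokushige type; see \cite{FT}, \cite{KZ} and \cite[Corollary 2.1]{Kup}.

\begin{lem}\label{lemcross}
Let $3\le r<\ell\le |X|$, and let $\aaa\subset\binom Xr$ and $\bb\subset\binom X{|X|-\ell}$ be cross-intersecting. If $1\le|\bb|\le\binom{\ell+r-1}{\ell}$, then
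$$|\aaa|+|\bb|\le\binom{|X|}r-\binom\ell r+1,$$
and the inequality is strict unless $|\bb|=1$.
\end{lem}

\begin{proof}
Write $|\bb|=\binom x\ell$ with $x$ real and $\ell\le x\le\ell+r-1$. Theorem~\ref{thmkk} gives $|\aaa|+|\bb|\le\binom{|X|}r-h(x)$, where
$$h(x):=\binom xr-\binom x\ell=\binom xr\big(1-g(x)\big),\qquad g(x):=\prod_{i=r}^{\ell-1}\frac{x-i}{i+1}.$$
Since $h(\ell)=\binom\ell r-1$, we must show that $h(x)>h(\ell)$ for $\ell<x\le\ell+r-1$.

For $\ell\le x\le \ell+r-1$, the function $g$ is increasing and convex, and $g(\ell+r-1)=r/\ell<1$. So $1-g$ is positive and concave. As $\binom xr$ is a product of positive linear functions, $\log h$ is concave. It therefore suffices to check the right endpoint. With $d:=\ell-r\ge1$, the assumption $r\ge3$ gives
$$h(\ell+r-1)\ge\frac d\ell\binom{\ell+2}r=\frac{d(\ell+1)(\ell+2)}{\ell(d+1)(d+2)}\binom\ell r\ge\frac{d(d+5)}{(d+1)(d+2)}\binom\ell r\ge\binom\ell r>h(\ell).\qedhere$$
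\end{proof}

The second lemma is the branching argument of Erd\H os and Lov\'asz \cite{EL}.

\begin{lem}\label{lembranch}
Let $s\le k$, and let $\G$ be a family of subsets of $[n]$, each of size at most $k$, with $\tau(\G)\ge s$. Then $\G$ has at most $k^s\binom{n-s}{k-s}$ covers in $\binom{[n]}k$.
\end{lem}

\begin{proof}
A set $Y$ with $|Y|<s$ is disjoint from some $G\in\G$. Hence every cover that contains $Y$ contains one of the at most $k$ sets $Y\cup\{y\}$, $y\in G$. Starting with $Y=\emptyset$ and repeating this $s$ times, we obtain at most $k^s$ sets of size $s$ such that every cover contains one of them.
\end{proof}

\subsection{The size of $\cc$}

For $2\le j\le n$ put $a_j:=\binom{n-j}{k-2}$. This is the number of $k$-sets $F$ with $F\cap[j]=\{1,j\}$. Exactly $a_j-a_{j+m}$ of them meet a given $m$-subset of $[j+1,n]$.

Classify the members of $\cc$ that contain $1$ by their least element $j$ in $[2,k+1]$. For $j=2$, the remaining condition is to meet $\{3\}\cup[k+2,2k]$. For $j\ge3$, it is to meet $[k+2,2k]$. Hence
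\begin{equation}\label{eqsize}
|\cc|=3+(a_2-a_{k+2})+\sum_{j=3}^{k+1}(a_j-a_{j+k-1}).
\end{equation}

We also need a lower bound that is easier to handle. Put
$$S:=\binom{n-1}{k-1}=\sum_{j=2}^na_j,\qquad p:=\frac{k-2}{n-2},\qquad \lambda:=(k-1)p.$$
We have $a_{j+1}\le(1-p)a_j$, and so $a_{j+k-1}\le e^{-\lambda}a_j$. Thus each difference in \eqref{eqsize} is at least $1-e^{-\lambda}$ times its first term. Also $\sum_{j=k+2}^na_j\le e^{-\lambda}S$, so these first terms add up to at least $(1-e^{-\lambda})S$. Using $e^\lambda\ge1+\lambda$, we get
\begin{equation}\label{eqlower}
|\cc|>(1-e^{-\lambda})^2S\ge\frac{\lambda^2}{(1+\lambda)^2}\,S.
\end{equation}

From now on $\ff$ is as in Theorem~\ref{thmmain}, and $1$ is an element of maximum degree.

\subsection{The case $\gamma(\ff)>\binom{n-5}{k-3}$}

We show that $|\ff|<|\cc|$. The families $\ff(1)$ and $\ff(\bar1)$ are cross-intersecting on $[2,n]$, and
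$$|\ff(\bar1)|>\binom{n-5}{k-3}\ge\binom{n-5}{k-4}=\binom{n-5}{n-k-1}.$$
Theorem~\ref{thmkk} with $r=k-1$ and $\ell=n-k-1$ gives $\Delta(\ff)\le S-\binom{n-5}{k-1}$. By Theorem~\ref{thmdeg} with $u=4$,
\begin{equation}\label{equpper}
|\ff|\le S-\binom{n-5}{k-1}+\binom{n-5}{k-4}.
\end{equation}

{\it Suppose that $\lambda>k/5$.} Since $n>2k$, we have $\binom{n-5}{k-4}\le\frac{k-3}k\binom{n-5}{k-1}$ and $\binom{n-5}{k-1}\ge3^{-4}S$. Moreover, $e^{k/5}>54k$ for $k\ge100$. Hence \eqref{equpper} and \eqref{eqlower} give
$$|\ff|\le\Big(1-\frac1{27k}\Big)S<(1-2e^{-\lambda})S<|\cc|.$$

{\it Suppose that $5/k\le\lambda\le k/5$.} Then $(1+\lambda)^2/\lambda=\lambda+2+1/\lambda\le k/5+3\le(k-2)/4$. We have $S-\binom{n-5}{k-1}=a_2+a_3+a_4+a_5$ and $\binom{n-5}{k-4}\le\binom{n-5}{k-3}=a_4-a_5$. Hence \eqref{equpper} and \eqref{eqlower} give
$$|\ff|\le4a_2=\frac{4(k-1)}{n-1}\,S<\frac{4\lambda}{k-2}\,S\le\frac{\lambda^2}{(1+\lambda)^2}\,S<|\cc|.$$

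{\it Suppose that $\lambda<5/k$,} that is, $p<\frac5{k(k-1)}$. Put $Q:=\binom{n-3}{k-3}$. For $k\ge100$ we have
$$k^8\binom{n-8}{k-8}\le k^8p^5Q<\frac{5^5k^3}{(k-1)^5}\,Q<\frac Q2<(1-p)^2Q\le\binom{n-5}{k-3}<\gamma(\ff).$$
For every element $x$, the members of $\ff(\bar x)$ are covers of both $\ff$ and $\ff(x)$, and there are at least $\gamma(\ff)$ of them. By Lemma~\ref{lembranch}, $\tau(\ff)\le7$ and $\tau(\ff(x))\le7$ for every $x$. Take a smallest cover of $\ff$, and pair each of its elements $x$ with each element of a smallest cover of $\ff(x)$. This gives at most $49$ pairs, and every member of $\ff$ contains one of them.

As $\tau(\ff)\ge3$, any pair is disjoint from some $G\in\ff$. The members containing the pair must meet $G$, so there are at most $kQ$ of them. Since $\lambda^2S>(k-1)(k-2)Q$ and $\lambda<1/20$, we conclude from \eqref{eqlower} that
$$|\ff|\le49kQ<\frac{(k-1)(k-2)}{(1+\lambda)^2}\,Q<|\cc|.$$

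\subsection{The case $\gamma(\ff)\le\binom{n-5}{k-3}$}\label{secsmall}

Here we use only that $k\ge5$ and $n>2k$. Since $\tau(\ff)\ge3$, every element is omitted by some member of $\ff(\bar1)$. Take any two distinct sets $B,C\in\ff(\bar1)$ and put $t:=|B\cap C|$, so that $1\le t\le k-1$. Number the elements other than $1$ so that
$$B=[2,k+1],\qquad B\cap C=[2,t+1].$$
For $j\in[2,k+1]$, define
$$\aaa_j:=\big\{F\in\ff:F\cap[j]=\{1,j\}\big\},\qquad \bb_j:=\big\{F\in\ff:F\cap[j]=[2,j-1]\big\}.$$
A member of $\ff$ containing $1$ meets $B$, and it lies in $\aaa_j$ for the first element $j$ of $B$ that it contains. A member of $\ff(\bar 1)$ other than $B$ lies in $\bb_j$ for the first element $j$ of $B$ that it omits. So these classes partition $\ff\setminus\{B\}$.

We have two estimates for them. First, if $j\le t+1$, take a member of $\ff(\bar1)$ that omits $j$. Every set in $\aaa_j$ meets it inside $[j+1,n]$, where it has at most $k$ elements. If $j\ge t+2$, every set in $\aaa_j$ meets the $(k-t)$-set $C\setminus B$. Thus
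\begin{equation}\label{eqfirst}
|\aaa_j|\le a_j-a_{m(j)},\qquad\text{where}\quad m(j):=\begin{cases}j+k,&j\le t+1,\\ j+k-t,&j\ge t+2.\end{cases}
\end{equation}

Second, the restrictions of $\aaa_j$ and $\bb_j$ to $X=[j+1,n]$ are cross-intersecting, and they consist of sets of sizes $k-2$ and $k-j+2$. Put $r=k-2$ and $\ell=n-k-2$. Then $|X|-\ell=k-j+2$ and $|\bb_j|\le\gamma(\ff)\le\binom{n-5}{k-3}=\binom{\ell+r-1}\ell$. By Lemma~\ref{lemcross},
\begin{equation}\label{eqsecond}
|\aaa_j|+|\bb_j|\le a_j-a_{k+2}+1\qquad\text{if }\bb_j\ne\emptyset,
\end{equation}
with equality only if $|\bb_j|=1$.

The class $\bb_2$ is nonempty because some member of $\ff(\bar1)$ omits $2$, and $\bb_{t+2}$ contains $C$. So \eqref{eqsecond} applies to $j=2$ and $j=t+2$, which are exactly the indices with $m(j)=k+2$. For every other $j$ we have $m(j)\ge k+3$, and we claim that
\begin{equation}\label{eqother}
|\aaa_j|+|\bb_j|\le a_j-a_{m(j)},
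\end{equation}
with equality only if $\bb_j=\emptyset$. If $\bb_j=\emptyset$, this is \eqref{eqfirst}. Otherwise the strict inequality follows from \eqref{eqsecond}, because $a_{k+2}-a_{m(j)}\ge a_{k+2}-a_{k+3}=\binom{n-k-3}{k-3}>1$.

Summing over $j$ and counting $B$ as well, we obtain
\begin{equation}\label{eqsum}
|\ff|\le f(t):=3+\sum_{j=2}^{k+1}a_j-\sum_{i=k+2}^{k+t+1}a_i-\sum_{i=k+2}^{2k-t+1}a_i.
\end{equation}
By \eqref{eqsize}, $f(1)=f(k-1)=|\cc|$. For $2\le t\le k-2$,
$$f(1)-f(t)=(a_{k+3}+\ldots+a_{k+t+1})-(a_{2k-t+2}+\ldots+a_{2k})>0,$$
since both sums have $t-1$ terms, the sequence $a_i$ is nonincreasing, and $a_{k+3}>a_{k+4}\ge a_{2k-t+2}$. This proves that $|\ff|\le|\cc|$.

It remains to treat equality. Assume that $|\ff|=|\cc|$. Then, whatever the choice of $B$, $C$ and the numbering, we have $t\in\{1,k-1\}$ and equality holds in every estimate summed in \eqref{eqsum}. In particular, $|\bb_2|=|\bb_{t+2}|=1$ and the other classes $\bb_j$ are empty. So $\ff(\bar1)=\{B,C,D\}$, where the three sets have no common element and any two of them share $1$ or $k-1$ elements.

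Suppose that any two of them share exactly one element. Then $t=1$, and we may number $B$ so that $3\notin D$. Equality in \eqref{eqsecond} for $j=3$ says that $|\aaa_3|=a_3-a_{k+2}$. Hence $\ff$ contains every $k$-set $F$ that satisfies $F\cap[3]=\{1,3\}$ and meets $C\setminus B$. Pick $c\in C\setminus(B\cup D)$. As $n>2k$, we can extend $\{1,3,c\}$ to a $k$-set that avoids $D\cup\{2\}$. This set belongs to $\ff$ and is disjoint from $D$, a contradiction.

Therefore two of the three sets share $k-1$ elements. The third set avoids these elements, so it must contain the remaining element of each of the two. After a permutation fixing $1$, the family $\ff(\bar1)$ thus consists of the sets \eqref{eqthree}. Then $\ff\subset\cc$, and the two families coincide because they have the same size. This proves Theorem~\ref{thmmain}. \qed

\end{document}
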